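\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\ex}{ex}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Codd}{\mathcal{C}^o_{<2k+1}}

\title{Shortest odd cycles in planar graphs of every order:\\ exact bounds and extremal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $H$ and a family $\mathcal F$, let $\ex_{\mathcal P}(n,H,\mathcal F)$ be the largest number of copies of $H$ in an $\mathcal F$-free planar graph of order $n$. Wang, Gy\H{o}ri and He found $\ex_{\mathcal P}(n,C_{2k+1},\{C_3,C_5,\ldots,C_{2k-1}\})$ for $k\ge3$ and sufficiently large $n$, and left the extremal graphs undetermined. We prove that their formula holds for every $n\ge 2k+1$, and we find all extremal graphs. We also obtain the exact value, again for every $n$, when an arbitrary lower bound on the girth is imposed in addition.

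The main tool is a sharp bound on the number of minimum $T$-cuts in a multigraph of given edge-connectivity. This bound does not require planarity.
\end{abstract}

\section{Introduction}

We write $C_\ell$ for the cycle of length $\ell$ and put $\Codd=\{C_3,C_5,\ldots,C_{2k-1}\}$. A graph is $\mathcal F$-free if none of its subgraphs is isomorphic to a member of the family $\mathcal F$. The generalized planar Tur\'an number $\ex_{\mathcal P}(n,H,\mathcal F)$ is the largest number of copies of $H$ in an $\mathcal F$-free planar graph of order $n$.

When nothing is forbidden, Hakimi and Schmeichel~\cite{HS} found the exact value for $H=C_3$ and $H=C_4$, and Gy\H{o}ri, Paulos, Salia, Tompkins and Zamora~\cite{pentagons} found it for $H=C_5$. Lv, Gy\H{o}ri, He, Salia, Tompkins and Zhu~\cite{Lv} obtained the asymptotic value for all even cycles, following work of Cox and Martin~\cite{CM}. For odd cycles it was recently obtained by Liu and Wu~\cite{LW}, who used a reduction due to Heath, Martin and Wells~\cite{HMW}.

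Forbidden subgraphs were brought into the problem in~\cite{GPSTZ}, where it is shown that $\ex_{\mathcal P}(n,C_5,\{C_4\})=n-4$ for $n\ge7$. Liu~\cite{Liu} found the order of magnitude of the number of long cycles when the short even cycles are forbidden. Gy\H{o}ri and Hama Karim~\cite{GK} determined $\ex_{\mathcal P}(n,C_5,\{C_3\})$ and the extremal graphs for all $n\ge5$. For longer odd cycles, let
\[
h_k(n)=\max\{x_1\cdots x_k : x_1+\cdots+x_k=n-k-1,\ x_i\in\mathbb Z_{>0}\}.
\]
Wang, Gy\H{o}ri and He~\cite{WGH} proved that $\ex_{\mathcal P}(n,C_{2k+1},\Codd)=h_k(n)$ if $k\ge3$ and $n$ is sufficiently large in terms of $k$. They give no explicit threshold, and they leave open the characterization of the extremal graphs.

Our main theorem removes the condition on $n$ and gives this characterization. Recall that a \textbf{caterpillar} is a tree that contains a path meeting every edge.

\begin{theorem}\label{thm:main}
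For all $k\ge2$ and all $n\ge2k+1$,
\[
\ex_{\mathcal P}(n,C_{2k+1},\Codd)=h_k(n).
\]
If $n\le3k+1$, the extremal graphs are exactly those obtained from $C_{2k+1}$ by duplicating $n-2k-1$ pairwise non-adjacent vertices. If $n>3k+1$, they are exactly those obtained as follows.
\begin{enumerate}
\item Take a cycle $u_1v_1u_2\ldots v_{k-1}u_ka_2a_1u_1$, and positive integers $x_1,\ldots,x_k$ that sum to $n-k-1$ and differ by at most one.
\item For $1\le i\le k-1$, replace $v_i$ by $x_i$ independent vertices adjacent to $u_i$ and $u_{i+1}$.
\item Replace $a_1,a_2$ by a caterpillar with $x_k$ edges. Join one of its color classes to $u_1$ and the other to $u_k$.
\end{enumerate}
\end{theorem}

The case $k=2$ is the result of~\cite{GK}. The three-step construction is that of~\cite{GK,WGH}. It is stated there for an arbitrary tree, but it is planar only when the tree is a caterpillar. For small $n$ there can be further extremal graphs: one example is $C_9$ with every third vertex duplicated.

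The method also allows us to forbid short even cycles. For integers $\kappa\ge1$ and $m\ge0$, let
\[
\pi_\kappa(m)=\max\{(1+y_1)\cdots(1+y_\kappa): y_1+\cdots+y_\kappa=m,\ y_i\in\mathbb Z_{\ge0}\}.
\]
Thus $h_k(n)=\pi_k(n-2k-1)$.

\begin{theorem}\label{thm:girth}
Let $k\ge2$ and $n\ge2k+1$.
\begin{enumerate}[label=(\roman*)]
\item If $2\le r\le k$ and $\mathcal C^e_{<2r}$ is the family of even cycles shorter than $2r$, then
\[
\ex_{\mathcal P}(n,C_{2k+1},\Codd\cup\mathcal C^e_{<2r})
=\pi_{\lfloor(2k+1)/r\rfloor}\left(\left\lfloor\frac{n-2k-1}{r-1}\right\rfloor\right).
\]
\item If $n-2k-1=a(2k-1)+b$ with integers $a$ and $0\le b\le2k-2$, then
\[
\ex_{\mathcal P}(n,C_{2k+1},\{C_3,C_4,\ldots,C_{2k}\})=1+3a+\lfloor b/k\rfloor .
\]
\end{enumerate}
\end{theorem}

The case $r=2$ is the formula in Theorem~\ref{thm:main}. Together, the two parts cover every lower bound on the girth that permits a $C_{2k+1}$.

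For host graphs that need not be planar, Grzesik and Kielak~\cite{GrK} showed that a $\Codd$-free graph has at most $(n/(2k+1))^{2k+1}$ copies of $C_{2k+1}$ when $k\ge3$. Beke and Janzer~\cite{BJ} proved an exact result for large $n$, forbidding only $C_{2k-1}$. In Theorem~\ref{thm:main}, by contrast, no cycle can be left out of the forbidden family (Proposition~\ref{prop:needed}).

Section~\ref{sec:prelim} collects the tools and outlines the argument. In Section~\ref{sec:reduction} we state a bound on minimum $T$-cuts, Theorem~\ref{thm:cuts}, and deduce Theorems~\ref{thm:main} and~\ref{thm:girth}. We prove Theorem~\ref{thm:cuts} in Section~\ref{sec:proof}. The proofs use no result of~\cite{GK} or~\cite{WGH}.

\section{Preliminaries and Proof Outline}\label{sec:prelim}

The function $\pi_\kappa$ is strictly increasing, and the maximum defining it is attained when the $y_i$ differ by at most one. We count the empty set and the single vertices as cliques. Then $\pi_\kappa(m)$ is the number of cliques in the Tur\'an graph, the balanced complete $\kappa$-partite graph of order $m$ (some parts may be empty). Zykov's theorem~\cite{Zykov}, summed over all clique sizes, and the equality case of Tur\'an's theorem~\cite{Turan} give the following.

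\begin{lemma}[\cite{Turan,Zykov}]\label{lem:zykov}
A $K_{\kappa+1}$-free graph of order $m$ has at most $\pi_\kappa(m)$ cliques. Equality holds only for the Tur\'an graph.
\end{lemma}

Applying this to two disjoint Tur\'an graphs joined by one edge, we get
\begin{equation}\label{eq:super}
\pi_\kappa(m_1)+\pi_\kappa(m_2)\le\pi_\kappa(m_1+m_2)\qquad(\kappa\ge2,\ m_1,m_2\ge1).
\end{equation}

Let $M$ be a connected multigraph with vertex set $V$, where $|V|\ge2$, and let $T\subseteq V$ have even size. For $X\subseteq V$, the cut $\delta(X)$ is the set of edges with exactly one end in $X$. It determines $X$ up to complementation. We call $X$ \textbf{odd} if $|X\cap T|$ is odd, and then $\delta(X)$ is a \textbf{$T$-cut}. We say that $X$ \textbf{splits} a set $U$ if both $U\cap X$ and $U\setminus X$ are non-empty.

For positive integers $g$ and $r$, we call $(M,T)$ a \textbf{$(g,r)$-pair} if $M$ is $(2r-1)$-edge-connected and every $T$-cut has at least $g$ edges. An odd set $X$, and its cut, are \textbf{tight} if $|\delta(X)|=g$. The complement of a tight set is tight. The next three statements concern an arbitrary $(g,r)$-pair.

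\begin{observation}\label{obs:diff}
If $C$ and $C'$ are distinct tight cuts, then $|C\setminus C'|\ge r$.
\end{observation}

\begin{proof}
The symmetric difference of $C$ and $C'$ is a non-empty cut of size $2|C\setminus C'|$.
\end{proof}

The next lemma is the usual uncrossing of odd cuts, as in Padberg and Rao~\cite{PR}. We write $\one_A$ for the indicator function of an edge set $A$.

\begin{lemma}\label{lem:uncross}
Let $X$ and $L$ be tight. Put $(X^-,X^+)=(X\cap L,\,X\cup L)$ if $X\cap L$ is odd, and $(X^-,X^+)=(L\setminus X,\,X\setminus L)$ otherwise. Then $X^-$ and $X^+$ are tight, and
\begin{equation}\label{eq:uncross}
\one_{\delta(X)}+\one_{\delta(L)}=\one_{\delta(X^-)}+\one_{\delta(X^+)}.
\end{equation}
In particular, $\delta(L)\setminus\delta(X^-)$ and $\delta(L)\setminus\delta(X^+)$ are disjoint.
\end{lemma}

\begin{proof}
Both $X^-$ and $X^+$ are odd. On each edge, the left side of~\eqref{eq:uncross} is at least the right side. Summed over all edges, the left side is $2g$ and the right side is at least $2g$. So equality holds throughout.
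\end{proof}

A \textbf{$T$-join} is an edge set whose set of odd-degree vertices is $T$. It meets every $T$-cut. We use the following theorem of Edmonds and Johnson~\cite{EJ} (see also~\cite[Chapter~29]{Sch}): \emph{if a non-negative edge weighting gives every $T$-cut weight at least $1$, then it is coordinatewise at least some convex combination of indicator functions of $T$-joins.}

\begin{lemma}\label{lem:join}
There is a finite probability space $\Omega$ of $T$-joins with the following property. Write $[A]=\{J\in\Omega:J\cap A\ne\emptyset\}$. If $C$ is a tight cut, then $[C]=\Omega$, disjoint subsets of $C$ give disjoint events, and $[A]$ has probability $|A|/g$ for all $A\subseteq C$.
\end{lemma}

\begin{proof}
Apply the theorem to the constant weighting $1/g$. We obtain a random $T$-join $J$ that contains each edge with probability at most $1/g$. Let $\Omega$ be its support. If $C$ is tight, then $|J\cap C|$ is always at least $1$ and has mean at most $1$. Hence $|J\cap C|=1$ for all $J\in\Omega$, and each edge of $C$ lies in $J$ with probability exactly $1/g$.
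\end{proof}

The argument has three steps.
\begin{enumerate}
\item The shortest odd cycles of a plane graph are the tight cuts of its dual, and Euler's formula bounds the order of the dual (Section~\ref{sec:reduction}).
\item After a reduction, we find at most $|V|-2$ events in $\Omega$, each of probability at least $r/g$, and encode every tight cut by a set of pairwise disjoint events among them. At most $\lfloor g/r\rfloor$ of the events can be pairwise disjoint, so Lemma~\ref{lem:zykov} bounds the number of codes (Section~\ref{sec:proof}).
\item If equality holds in Theorem~\ref{thm:main}, only two faces are odd. The shortest odd cycles then correspond to the antichains of a poset, and the equality case of Lemma~\ref{lem:zykov} leads to the structure of the graph (Section~\ref{sec:reduction}).
\end{enumerate}

\section{From cycles to cuts}\label{sec:reduction}

\begin{theorem}\label{thm:cuts}
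Let $r\ge1$ and $g\ge2r$, and put $\kappa=\lfloor g/r\rfloor$. A $(g,r)$-pair with $f$ vertices has at most $\pi_\kappa(f-2)$ tight cuts.
\end{theorem}

The bound is attained for all $f\ge2$. Let $T$ consist of two vertices. Join them by $\kappa$ internally disjoint paths whose lengths differ by at most one, give every edge multiplicity $r$, and add $g-\kappa r$ further edges between the two vertices of $T$.

For the rest of this section let $k\ge2$, $g=2k+1$ and $m=n-g$. Let $2\le r\le k+1$, and let $G$ be a $(\Codd\cup\mathcal C^e_{<2r})$-free plane graph of order $n$ that contains a $g$-cycle. If $G$ is disconnected, we make it connected by adding bridges, which creates no cycle.

Let $M$ be the dual of $G$, so that $V$ is the set of faces, and identify the edges of $M$ with those of $G$. The cuts of $M$ are exactly the edge-disjoint unions of cycles of $G$. Let $T$ be the set of faces $x$ with $|\delta(x)|$ odd. Since $|\delta(X)|\equiv|X\cap T|\pmod 2$, the $T$-cuts are the cuts of odd size, and each of them contains an odd cycle of $G$. Thus $(M,T)$ is a $(g,r)$-pair whose tight cuts are exactly the $g$-cycles of $G$.

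Write $|T|=2j+2$ and $|V\setminus T|=q$, so that $j\ge0$ and $|V|-2=2j+q$. By Euler's formula,
\begin{equation}\label{eq:euler0}
2(n+2j+q)=2|E(G)|\ge\sum_{x\in V}|\delta(x)|\ge(2j+2)g+2rq,
\end{equation}
and therefore
\begin{equation}\label{eq:euler}
m\ge(2k-1)j+(r-1)q.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:girth} assuming Theorem~\ref{thm:cuts}]
(i) Let $\kappa=\lfloor g/r\rfloor$. As $2k-1>2(r-1)$, inequality~\eqref{eq:euler} gives $|V|-2\le\lfloor m/(r-1)\rfloor$. The upper bound follows from Theorem~\ref{thm:cuts}.

For the lower bound, choose $\kappa$ edge-disjoint paths of length $r$ in $C_g$. Join the ends of the $i$-th path by $y_i$ new internally disjoint paths of length $r$, where $\sum y_i=\lfloor m/(r-1)\rfloor$. Add isolated vertices to reach order $n$. This graph is planar, all its cycles have length $2r$ or $g$, and $\prod(1+y_i)$ of them have length $g$.

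(ii) Here $r=k+1$. Fix $z\in T$, and represent each tight cut by the tight set that avoids $z$. These sets form a laminar family. Indeed, suppose that two of them, $X$ and $L$, intersect and are not nested. Then $\delta(X^-)$ and $\delta(X^+)$ both differ from $\delta(L)$, so Observation~\ref{obs:diff} and Lemma~\ref{lem:uncross} give $g\ge2(k+1)$, a contradiction.

We claim that a laminar family of odd subsets of an odd set $U$ has at most
\[
w(U)=\tfrac32|U\cap T|+|U\setminus T|-\tfrac12
\]
members. This is clear if $|U|=1$. Otherwise add the singletons of $U\cap T$ to the family, and let $U_1,\ldots,U_s$ be the maximal members among those different from $U$. Then $s$ is odd, and
\[
w(U)-\sum_iw(U_i)=\frac{s-1}2+\Big|U\setminus\bigcup_iU_i\Big|\ge1.
\]
The claim follows by induction. So $G$ has at most $w(V\setminus\{z\})=1+3j+q$ cycles of length $g$. By~\eqref{eq:euler} we have $j\le a$ and $q\le2(a-j)+\lfloor b/k\rfloor$, which proves the upper bound.

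For the lower bound, start with $C_g$ and repeat the following $a$ times. In a face bounded by a $g$-cycle $z_0z_1\ldots z_{2k}$, insert a vertex and join it to $z_0,z_k,z_{k+1}$ by paths of lengths $1,k,k$. This uses $2k-1$ vertices and creates three new facial $g$-cycles. If $b\ge k$, finish by joining $z_0$ and $z_k$ in one such face by a path of length $k+1$. This uses $k$ vertices and creates another $g$-cycle. Distances along a shortest cycle are distances in the graph, so neither operation creates a cycle shorter than $g$. Finally add isolated vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:cuts}]
The formula is Theorem~\ref{thm:girth}(i) with $r=2$. Each listed graph has a homomorphism to $C_g$, so it is $\Codd$-free, and it has at least $h_k(n)$ cycles of length $g$. It is planar, because a caterpillar can be drawn without crossings with its color classes on two parallel lines. Hence the listed graphs are extremal.

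Conversely, suppose that $G$ has $\pi_k(m)$ cycles of length $g$. Theorem~\ref{thm:cuts} gives $m\le2j+q$. Since $2k-1>2$, it follows from~\eqref{eq:euler} that $j=0$, $q=m$, and equality holds in~\eqref{eq:euler0}. Thus $G$ has no bridge, and in particular none was added. Moreover $T=\{o,o'\}$, where $\delta(o)$ and $\delta(o')$ are $g$-cycles, and $\delta(x)$ is a $4$-cycle for each of the $m$ faces $x\in F:=V\setminus T$.

\medskip
\textbf{Step 1: a poset on the faces.}
We describe the cuts by a poset, following Picard and Queyranne~\cite{PQ}. For $I\subseteq F$ put $C(I)=\delta(I\cup\{o\})$, and let $\mathcal I$ be the family of those $I$ for which $C(I)$ is tight. Then $|\mathcal I|=\pi_k(m)$. The family contains $\emptyset$ and $F$, and it is closed under union and intersection by Lemma~\ref{lem:uncross}.

Write $x\preceq y$ if every member of $\mathcal I$ that contains $y$ also contains $x$. If $x\preceq y\preceq x$ with $x\ne y$, then identifying $x$ and $y$ in $M$ preserves all tight cuts, and Theorem~\ref{thm:cuts} gives $|\mathcal I|\le\pi_k(m-1)$, a contradiction. So $\preceq$ is a partial order. By the closure properties, $\mathcal I$ is its family of down-sets.

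If $x$ is maximal in a down-set $I$, then $C(I)$ and $C(I\setminus\{x\})$ have the same size. Hence exactly two edges of $\delta(x)$ join $x$ to $\{o\}\cup(I\setminus\{x\})$. Apply this to $I=\{y:y\preceq x\}$ and to $I=\{y:y\not\succ x\}$. We find that two edges of $\delta(x)$ lead to $o$ or to faces below $x$, and the other two lead to $o'$ or to faces above $x$. Call the latter two the \textbf{upper edges} of $x$. Every edge outside $C(\emptyset)$ is an upper edge of exactly one face.

If $I$ is generated by an antichain $A$, then $C(I)$ contains the $2|A|$ upper edges of the members of $A$. Thus $|A|\le k$. Down-sets correspond to antichains, so the incomparability graph of the poset is $K_{k+1}$-free and has $\pi_k(m)$ cliques. By Lemma~\ref{lem:zykov}, $F$ is the disjoint union of $\min\{k,m\}$ non-empty chains $F_i$ whose sizes differ by at most one, and faces in different chains are incomparable.

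\medskip
\textbf{Step 2: recovering the graph.}
Adding the faces of $F_i$ in increasing order gives a sequence of $g$-cycles from $C(\emptyset)$ to $C(F_i)$. Each move exchanges two edges of a $4$-cycle for the other two. A shortest odd cycle has no chord, so the two removed edges are adjacent. Thus each move replaces one vertex of the cycle by another. We regard the vertices of $C(\emptyset)$ as \textbf{positions}, and give the incoming vertex the position of the outgoing one.

The move that adds a face $x$ brings in its upper edges. So every edge of $G$, and hence every vertex, occurs in one of the sequences. There are $m$ moves altogether and $m$ vertices outside $C(\emptyset)$. Therefore the incoming vertices are all distinct and lie outside $C(\emptyset)$.

It follows that $A_i=C(\emptyset)\setminus C(F_i)$ consists of the edges of $C(\emptyset)$ incident with the positions changed by $F_i$. In $M$ these edges join $o$ to $F_i$, so the sets $A_i$ are pairwise disjoint. In other words, positions changed by different chains are distinct and non-adjacent.

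If $m\le k$, every chain makes a single move. Then $G$ arises from $C_g$ by duplicating $m$ pairwise non-adjacent vertices.

Let $m>k$. There are $k$ chains, each $A_i$ has at least two edges, and $\sum|A_i|\le2k+1$. So each chain changes a single position, except that one chain may change two adjacent positions. A chain $F_i$ of the first kind replaces a vertex by $|F_i|+1$ copies. If all chains are of this kind, then $G$ is as in the theorem, with a star as the caterpillar.

Otherwise the $A_i$ partition $C(\emptyset)$. We label this cycle as in the theorem, so that $F_i$ changes $v_i$ for $i<k$ and $F_k$ changes $a_1$ and $a_2$. Each move of $F_k$ adds a vertex adjacent either to $u_1$ and an earlier vertex in position $a_2$, or to $u_k$ and an earlier vertex in position $a_1$. Hence the vertices in these two positions induce a tree with $|F_k|+1$ edges, whose color classes are joined to $u_1$ and $u_k$, respectively.

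If this tree is not a caterpillar, it contains three paths $cb_1c_1$, $cb_2c_2$, $cb_3c_3$ that share only $c$. Then $G$ contains a subdivision of $K_{3,3}$ with sides $\{b_1,b_2,b_3\}$ and $\{c,u_1,u_k\}$, which is impossible. So $G$ has the stated form, with $x_i=|F_i|+1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:cuts}}\label{sec:proof}

We use induction on $f=|V|$. Call $(M,T)$ \textbf{reducible} if there is a partition $V=U_1\cup U_2$ with $|U_1|,|U_2|\ge2$ such that no tight set splits both $U_1$ and $U_2$.

Suppose that such a partition exists. Identify $U_i$ to one vertex, and put this vertex in $T$ exactly when $U_i$ is odd. The result is a smaller $(g,r)$-pair, whose tight cuts are the cuts of the tight sets of $M$ that do not split $U_i$. By induction and~\eqref{eq:super}, the number of tight cuts of $M$ is at most
\[
\pi_\kappa(|U_2|-1)+\pi_\kappa(|U_1|-1)\le\pi_\kappa(f-2).
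\]
From now on we assume that $(M,T)$ is not reducible. This includes the base cases $f\le3$, and the induction hypothesis will not be used again. We may also assume that a tight set exists.

Fix the space $\Omega$ of Lemma~\ref{lem:join}. A \textbf{token} is a labeled event of probability at least $r/g$. Tokens that are introduced separately are regarded as different, even if their events coincide. Two tokens are \textbf{disjoint} if their events are disjoint.

\subsection{Decompose a tight set}\label{sub:decompose}

The decomposition below is modeled on the tight cut decomposition of matching theory~\cite{Lovasz}.

Let $L$ be a tight set with $|L|\ge2$. Partition $L$ into $p\ge2$ parts, each of which is tight or a singleton, with $p$ as small as possible. Let $L_1,\ldots,L_s$ be the tight parts, where possibly $s=0$. By the minimality of $p$,
\begin{equation}\label{eq:unions}
\text{the only tight unions of parts are } L,L_1,\ldots,L_s.
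\end{equation}
Put $L_0=V\setminus L$. The tight cuts $\delta(L_0),\ldots,\delta(L_s)$ are distinct. Every edge lies in at most two of them, because the sets $L_i$ are disjoint.

For a tight set $X\subseteq V$ and $0\le i\le s$, let $X_i$ be the odd one of $L_i\cap X$ and $L_i\setminus X$, and let
\[
R_i(X)=\delta(L_i)\setminus\delta(X_i).
\]
The set $X_i$ is tight by Lemma~\ref{lem:uncross}. If $X$ does not split $L_i$, then $X_i=L_i$. If $X$ splits $L_i$, then $|R_i(X)|\ge r$ by Observation~\ref{obs:diff}.

\begin{lemma}\label{lem:decompose}
Every tight set $X$ has an index $b=b(X)\in\{0,\ldots,s\}$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The cut $\delta(X)$ is determined by $b$ and $X_0,\ldots,X_s$.
\item The sets $R_0(X),\ldots,R_s(X)$ and $\delta(X)\cap\delta(L)$ are pairwise disjoint subsets of $\delta(L_b)$.
\item One of $X$ and $V\setminus X$ is contained in the union of $L_b$ and the sets $L_i$ that $X$ splits.
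\end{enumerate}
\end{lemma}

\begin{proof}
Start from $X$ and apply Lemma~\ref{lem:uncross} with $L_0,\ldots,L_s$ in turn, each time replacing the current set $Z$ by $Z^+$. The step with $L_i$ changes the current set only inside $L_i$, and only if $X$ splits $L_i$. In this step $Z^-=X_i$. The final set is tight and splits no $L_i$. By~\eqref{eq:unions} it is $L_b$ or $V\setminus L_b$ for some $b$, which gives (c). Adding the identities~\eqref{eq:uncross}, we obtain
\begin{equation}\label{eq:sum}
\one_{\delta(X)}+\sum_{i=0}^s\big(\one_{\delta(L_i)}-\one_{\delta(X_i)}\big)=\one_{\delta(L_b)},
\end{equation}
which gives (a).

An edge of $\delta(X_i)\setminus\delta(L_i)$ has both ends in $L_i$, so it lies in none of the cuts $\delta(L_j)$. Hence, on the edges of $\bigcup_j\delta(L_j)$, identity~\eqref{eq:sum} reads
\[
\one_{\delta(X)}+\sum_{i=0}^s\one_{R_i(X)}=\one_{\delta(L_b)}.
\]
Since $\delta(L)=\delta(L_0)$, this proves (b).
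\end{proof}

Let $\Gamma$ be the graph on $\{0,\ldots,s\}$ in which distinct $i,j$ are adjacent when $|\delta(L_i)\cap\delta(L_j)|\ge r$.

\begin{lemma}\label{lem:leave}
For all distinct $i,j\in\{1,\ldots,s\}$, some edge of $\Gamma$ has exactly one end in $\{i,j\}$.
\end{lemma}

\begin{proof}
Suppose not, and put $U_1=L_i\cup L_j$ and $U_2=V\setminus U_1$. The set $U_2$ is the disjoint union of the odd sets $L_0$ and $L\setminus U_1$, so $|U_1|,|U_2|\ge2$.

Let $X$ be tight and $b=b(X)$. If $X$ splits $L_\ell$ and $\ell\ne b$, then $R_\ell(X)\subseteq\delta(L_\ell)\cap\delta(L_b)$ by Lemma~\ref{lem:decompose}(b), so $\ell$ is adjacent to $b$ in $\Gamma$. By Lemma~\ref{lem:decompose}(c), one of $X$ and $V\setminus X$ lies in $U_1$ if $b\in\{i,j\}$, and in $U_2$ otherwise. Thus $X$ does not split both $U_1$ and $U_2$. So $(M,T)$ is reducible, a contradiction.
\end{proof}

\subsection{Choose tokens for one level}

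We keep the notation of Section~\ref{sub:decompose}. For distinct $i,j\in\{0,\ldots,s\}$, define the event
\[
E_{ij}=E_{ji}=[\delta(L_i)\cap\delta(L_j)].
\]
Lemma~\ref{lem:join} yields three facts.
\begin{itemize}
\item If $i,j,\ell$ are distinct, then $E_{ij}\cap E_{i\ell}=\emptyset$, since these events come from disjoint subsets of $\delta(L_i)$.
\item If $ij$ is an edge of $\Gamma$, then $E_{ij}$ can serve as a token.
\item The event $\Omega\setminus E_{ij}$ can always serve as a token, by Observation~\ref{obs:diff}.
\end{itemize}

\begin{lemma}\label{lem:tokens}
There is a set $\mathcal N$ of at most $p-1$ tokens with the following properties.
\begin{enumerate}[label=(\alph*)]
\item There are distinct non-empty sets $\tau_1,\ldots,\tau_s\subseteq\mathcal N$ such that, for each $i$, the tokens in $\tau_i$ are pairwise disjoint and are disjoint from $E_{0i}$.
\item The ends of any edge of $\Gamma$ can be named $i$ and $j$, with $i\ne0$, so that some token in $\mathcal N$ is disjoint from $E_{ij}\cup E_{0i}$.
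\end{enumerate}
\end{lemma}

\begin{proof}
For edges at $0$, property (b) follows from (a). So we check (b) only for the edges of $\Gamma-0$. We introduce tokens separately for each component $K$ of $\Gamma-0$.

\textbf{Case 1:} $|K|\ge3$. Choose a spanning tree of $K$, and introduce the token $E_{ij}$ for each of its $|K|-1$ edges $ij$. For $i\in K$, let $\tau_i$ consist of the tokens of the tree edges at $i$. These sets are distinct because $|K|\ge3$, and they satisfy (a). If $ij$ is any edge of $K$, some tree edge has exactly one end in $\{i,j\}$, say the edge $i\ell$. Its token is disjoint from $E_{ij}\cup E_{0i}$.

\textbf{Case 2:} $K=\{i,j\}$. By Lemma~\ref{lem:leave} we may assume that $0i$ is an edge of $\Gamma$. Introduce the tokens $E_{ij}$ and $E_{0i}$, and put $\tau_i=\{E_{ij}\}$ and $\tau_j=\{E_{ij},E_{0i}\}$. Then (a) holds for $i$ and $j$. The token $E_{0i}$ is disjoint from $E_{ij}\cup E_{0j}$, which gives (b).

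\textbf{Case 3:} $K=\{\ell\}$. Introduce the token $\Omega\setminus E_{0\ell}$, and let $\tau_\ell$ consist of this token.

We have used at most $s$ tokens, and fewer if Case~1 occurs. So we are done unless $s=p$ and every component has at most two vertices. Assume this. Then all parts of the odd set $L$ are odd, so $s$ is odd and $s\ge3$. We have to save one token.

Suppose that there is a component $\{i,j\}$, labeled as in Case~2. As $s$ is odd, there is also a component $\{\ell\}$. Discard the token of $\ell$ and put $\tau_\ell=\{E_{0i}\}$, using the token already introduced for $\{i,j\}$.

Otherwise every component is a single vertex. By Lemma~\ref{lem:leave}, at most one of these vertices is not adjacent to $0$. Choose distinct $i,j,\ell\ge1$ with $i$ and $j$ adjacent to $0$. Replace their three tokens by $E_{0i}$ and $E_{0j}$, and put
\[
\tau_i=\{E_{0j}\},\qquad\tau_j=\{E_{0i}\},\qquad\tau_\ell=\{E_{0i},E_{0j}\}.
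\]
In both situations (a) still holds, and no token from Case~2 has been discarded, so (b) holds too.
\end{proof}

\subsection{Encode the cuts: complete the proof}

\begin{lemma}\label{lem:encode}
For every tight set $L$ there are a set $\mathcal T_L$ of at most $|L|-1$ tokens and an injection $\sigma_L$ from the tight subsets of $L$ to the subsets of $\mathcal T_L$ with the following property. For every tight $X\subseteq L$, the tokens in $\sigma_L(X)$ are pairwise disjoint and are contained in
\[
[\delta(L)\setminus\delta(X)]=\Omega\setminus[\delta(X)\cap\delta(L)].
\]
In particular, $\sigma_L(L)=\emptyset$.
\end{lemma}

\begin{proof}
We use induction on $|L|$. If $|L|=1$, no token is needed. Otherwise decompose $L$ as in Section~\ref{sub:decompose}. Let $\mathcal T_L$ be the disjoint union of $\mathcal T_{L_1},\ldots,\mathcal T_{L_s}$ and the set $\mathcal N$ of Lemma~\ref{lem:tokens}. The parts that are not tight are singletons, so
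\[
|\mathcal T_L|\le\sum_{i=1}^s(|L_i|-1)+(p-1)=(|L|-p)+(p-1)=|L|-1.
\]

Let $X\subseteq L$ be tight, and note that $X_0=L_0$. We will put
\[
\sigma_L(X)=\sigma_{L_1}(X_1)\cup\cdots\cup\sigma_{L_s}(X_s)\cup\tau(X)
\]
for a suitable $\tau(X)\subseteq\mathcal N$. The tokens in $\sigma_{L_i}(X_i)$ are pairwise disjoint and lie in $[R_i(X)]$. By Lemmas~\ref{lem:decompose}(b) and~\ref{lem:join}, all tokens in the first $s$ terms are therefore pairwise disjoint and disjoint from $[\delta(X)\cap\delta(L)]$.

Group the tight subsets of $L$ into classes according to the sequence $(X_1,\ldots,X_s)$. The first $s$ terms of $\sigma_L(X)$ determine the class of $X$. It remains to choose $\tau$ so that it is injective on each class and the disjointness is preserved.

\textbf{Case 1:} $X_i=L_i$ for all $i$. By~\eqref{eq:unions}, this class consists of $L,L_1,\ldots,L_s$, and the first $s$ terms are empty. Put $\tau(L)=\emptyset$ and $\tau(L_i)=\tau_i$. Lemma~\ref{lem:tokens}(a) gives what is required.

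\textbf{Case 2:} $X_i\ne L_i$ for some $i$. The set $R=\bigcup_iR_i(X)$ depends only on the class and has at least $r$ edges. By Lemma~\ref{lem:decompose}, different members $X$ of the class have different indices $b(X)$, and $R\subseteq\delta(L_{b(X)})$ for each of them. No edge lies in three of the cuts $\delta(L_i)$, so the class has at most two members. If it has one member $X$, put $\tau(X)=\emptyset$.

Suppose that it has two members $X$ and $Y$, with $b(X)=i$ and $b(Y)=j$. Then $R\subseteq\delta(L_i)\cap\delta(L_j)$, so $ij$ is an edge of $\Gamma$. By Lemma~\ref{lem:tokens}(b), after exchanging $X$ and $Y$ if necessary, we have $i\ne0$ and some token $Q\in\mathcal N$ is disjoint from $E_{ij}\cup E_{0i}$. Put $\tau(X)=\{Q\}$ and $\tau(Y)=\emptyset$. The other tokens in $\sigma_L(X)$ lie in $[R]\subseteq E_{ij}$, and $[\delta(X)\cap\delta(L)]\subseteq E_{0i}$ by Lemma~\ref{lem:decompose}(b). So $Q$ is disjoint from all of these events.
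\end{proof}

Fix a tight set $L$ and put $L'=V\setminus L$. Let $D$ be the graph on the disjoint union of $\mathcal T_L$ and $\mathcal T_{L'}$ in which two tokens are adjacent when they are disjoint. It has at most $f-2$ vertices. It is $K_{\kappa+1}$-free, since $(\kappa+1)r/g>1$.

Every tight cut equals $\delta(X)$ for a unique $X$ with $X\cap L$ odd. By Lemma~\ref{lem:uncross}, the sets $X'=X\cap L\subseteq L$ and $X''=V\setminus(X\cup L)\subseteq L'$ are tight, and $\delta(L)\setminus\delta(X')$ is disjoint from $\delta(L)\setminus\delta(X'')$. By Lemmas~\ref{lem:join} and~\ref{lem:encode},
\[
\sigma_L(X')\cup\sigma_{L'}(X'')
\]
is a clique of $D$. This clique determines $X'$ and $X''$, and hence $X$. By Lemma~\ref{lem:zykov}, there are at most $\pi_\kappa(f-2)$ tight cuts. This proves Theorem~\ref{thm:cuts}, and with it Theorems~\ref{thm:main} and~\ref{thm:girth}. \qed

\section{Conclusion}

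The two parameters in $h_k(n)=\pi_k(n-2k-1)$ have separate origins.
\begin{itemize}
\item The number of factors comes from the fractional packing of $T$-joins. Two shortest odd cycles differ in at least two edges each, and at most $k$ events of probability $2/(2k+1)$ can be pairwise disjoint.
\item The argument $n-2k-1$ enters only through Euler's formula. Applied directly, Theorem~\ref{thm:cuts} shows that a connected $\Codd$-free planar graph with $n$ vertices and $e\ge n$ edges has at most $\pi_k(e-n)$ copies of $C_{2k+1}$.
\end{itemize}

Finally, we show that Theorem~\ref{thm:main} needs every cycle in its forbidden family.

\begin{proposition}\label{prop:needed}
Let $1\le j\le k-1$ and $\mathcal F=\Codd\setminus\{C_{2j+1}\}$. Then $\ex_{\mathcal P}(n,C_{2k+1},\mathcal F)>h_k(n)$ for $n=2k+1$. If $j=k-1$, this holds for every $n\ge2k+1$.
\end{proposition}

\begin{proof}
Add the chords $z_0z_{2j}$ and $z_1z_{2j+1}$ to a cycle $z_0z_1\ldots z_{2k}$. The result is a subdivision of $K_4$. Its seven cycles have lengths $2j+1$, $2k-2j+2$ and $2k+1$, twice each, and $4$. Since $h_k(2k+1)=1$, the first assertion follows.

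For $n\ge2k+2$, take an extremal graph obtained by blowing up pairwise non-adjacent vertices of $C_{2k+1}$. Draw it with a facial cycle $z_0z_1\ldots z_{2k}$ in which $z_1$ has a twin $z_1'$, and add the edge $z_1z_4$. This creates the new $(2k+1)$-cycle $z_0z_1'z_2z_1z_4\ldots z_{2k}$. The new edge shortcuts a path of length three, so every odd cycle still has length at least $2k-1$.
\end{proof}

Proposition~\ref{prop:needed} counts all copies of $C_{2k+1}$. Counting only induced copies when shorter odd cycles are allowed, as proposed in~\cite{WGH}, is a different problem and is not treated here.

\begin{thebibliography}{99}

\bibitem{BJ} C. Beke and O. Janzer, On the generalized Tur\'an problem for odd cycles, arXiv:2309.13027.

\bibitem{CM} C. Cox and R. R. Martin, Counting paths, cycles, and blow-ups in planar graphs, \emph{J. Graph Theory} 101 (2022), 521--558.

\bibitem{EJ} J. Edmonds and E. L. Johnson, Matching, Euler tours and the Chinese postman, \emph{Math. Programming} 5 (1973), 88--124.

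\bibitem{GrK} A. Grzesik and B. Kielak, On the maximum number of odd cycles in graphs without smaller odd cycles, \emph{J. Graph Theory} 99 (2022), 240--246.

\bibitem{GK} E. Gy\H{o}ri and H. Hama Karim, Generalized planar Tur\'an numbers related to short cycles, arXiv:2405.08162.

\bibitem{GPSTZ} E. Gy\H{o}ri, A. Paulos, N. Salia, C. Tompkins and O. Zamora, Generalized planar Tur\'an numbers, arXiv:2002.04579.

\bibitem{pentagons} E. Gy\H{o}ri, A. Paulos, N. Salia, C. Tompkins and O. Zamora, The maximum number of pentagons in a planar graph, \emph{J. Graph Theory} (2025).

\bibitem{HS} S. L. Hakimi and E. F. Schmeichel, On the number of cycles of length $k$ in a maximal planar graph, \emph{J. Graph Theory} 3 (1979), 69--86.

\bibitem{HMW} E. Heath, R. R. Martin and C. Wells, The maximum number of odd cycles in a planar graph, \emph{J. Graph Theory} (2025); arXiv:2307.00116.

\bibitem{Liu} C.-H. Liu, Homomorphism counts in robustly sparse graphs, arXiv:2107.00874.

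\bibitem{LW} Z. Liu and C. Wu, A sharp asymptotic bound for odd cycles in planar graphs, arXiv:2608.13162.

\bibitem{Lovasz} L. Lov\'asz, Matching structure and the matching lattice, \emph{J. Combin. Theory Ser. B} 43 (1987), 187--222.

\bibitem{Lv} Z. Lv, E. Gy\H{o}ri, Z. He, N. Salia, C. Tompkins and X. Zhu, The maximum number of copies of an even cycle in a planar graph, arXiv:2205.15810.

\bibitem{PR} M. W. Padberg and M. R. Rao, Odd minimum cut-sets and $b$-matchings, \emph{Math. Oper. Res.} 7 (1982), 67--80.

\bibitem{PQ} J.-C. Picard and M. Queyranne, On the structure of all minimum cuts in a network and applications, \emph{Math. Programming Stud.} 13 (1980), 8--16.

\bibitem{Sch} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem{Turan} P. Tur\'an, On an extremal problem in graph theory (in Hungarian), \emph{Mat. Fiz. Lapok} 48 (1941), 436--452.

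\bibitem{WGH} Y. Wang, E. Gy\H{o}ri and Z. He, The maximum number of odd cycles in planar graphs forbidding shorter odd cycles, arXiv:2607.09624.

\bibitem{Zykov} A. A. Zykov, On some properties of linear complexes (in Russian), \emph{Mat. Sbornik} 24(66) (1949), 163--188.

\end{thebibliography}

\end{document}
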